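\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\paren}[1]{\left( #1 \right)}
\newcommand{\RR}{\mathbb{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\title{A short proof of the Conlon--Lim theorem\\ on difference sets in $\RR^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conlon and Lim proved that, for $d \geq 2$, every sufficiently large finite set $A$ whose affine span is $\RR^d$ satisfies the sharp inequality
$$|A-A| \geq \paren{2d-2+\frac{1}{d-1}}|A|-(2d^2-4d+3).$$
We give a short, self-contained proof. It needs no Freiman-type structure theorem, no compressions and no higher-dimensional estimates for sums of distinct sets.
\end{abstract}

\section{Introduction}

For finite sets $A, B \subset \RR^d$, let $A+B$ and $A-B$ denote the sets of all sums $a+b$ and all differences $a-b$ with $a \in A$ and $b \in B$, and let $\dim(A)$ denote the dimension of the affine span of $A$. A set of large dimension must have many sums. The classical result of this kind is Freiman's lemma~\cite{F73}, which gives the sharp bound $|A+A| \geq (d+1)|A| - d(d+1)/2$ when $\dim(A) = d$.

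The corresponding question for differences goes back to Uhrin~\cite{U80}. Freiman, Heppes and Uhrin~\cite{FHU90} proved that every $d$-dimensional set $A$ also satisfies
\begin{equation} \label{eqn:fhu}
|A-A| \geq (d+1)|A| - d(d+1)/2,
\end{equation}
and Ruzsa~\cite{R94} extended both inequalities to sums of two distinct sets. However, \eqref{eqn:fhu} has the right main term only for $d \leq 2$. For $d = 3$, the sharp bound is $4.5|A|-9$, a result of Stanchescu~\cite{S98}.

Stanchescu~\cite{S01} also found the examples that govern the problem in general. Here and throughout, we write $m = d-1$. Up to an affine transformation, his sets are
\begin{equation} \label{eqn:example}
A = \{\pm e_1, \dots, \pm e_m\} + \{e_d, 2e_d, \dots, Le_d\},
\end{equation}
where $e_1, \dots, e_d$ is the standard basis and $L \geq 2$. The first summand, the vertex set of a cross-polytope, has $2m$ points and $2m^2+1$ differences, so
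$$|A-A| = (2m^2+1)(2L-1) = \paren{2m+\frac1m}|A| - (2m^2+1).$$
Rewriting this in terms of $d$ leads to his conjecture.

\begin{conj}[Stanchescu~\cite{S01}] \label{conj:stan}
For $d \geq 2$, every finite $d$-dimensional set $A \subset \RR^d$ satisfies
\begin{equation} \label{eqn:main}
|A-A| \geq \paren{2d-2+\frac{1}{d-1}}|A|-(2d^2-4d+3).
\end{equation}
\end{conj}

Mudgal~\cite{M21} obtained the lower bound $(2d-2)|A| - o(|A|)$ and later~\cite{M22} the correct main term. Independently of the second of these papers, Conlon and Lim~\cite{CL25} established \eqref{eqn:main} exactly for all sufficiently large sets. Our purpose is to give a simpler proof of their theorem, one which also supplies an explicit threshold.

\begin{thm}[Conlon--Lim~\cite{CL25}] \label{thm:main}
For each $d \geq 2$, there is an $n_0$ such that \eqref{eqn:main} holds for every finite $d$-dimensional set $A \subset \RR^d$ with $|A| \geq n_0$. One may take $n_0 = (6m)^{2^{24m^4}}$, where $m = d-1$.
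\end{thm}

The arguments in~\cite{CL25} and~\cite{M22} both use the Pl\"unnecke--Ruzsa inequalities and a Freiman-type structure theorem of Mudgal~\cite{M19} to place most of $A$ on a few parallel lines. They then remove supporting hyperplanes inductively. This requires Ruzsa's inequality for distinct sets, together with a refinement of it proved by compressions from a theorem of Grynkiewicz and Serra~\cite{GS10}. To reach the exact constant, Conlon and Lim need a further induction to handle the points that the lines miss.

We keep the idea of covering $A$ by parallel lines, but use none of these tools. Instead, we project along the lines, order them by the number of points they carry and sum by parts. This reduces the problem to a bound of roughly the strength of \eqref{eqn:fhu} for subsets of the projection. The reduction makes no assumption about the number of points on each line, so there are no exceptional points, and it only needs the number of lines to be a small fraction of $|A|$, which follows from the pigeonhole principle. The one fact we take for granted is that
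\begin{equation} \label{eqn:line}
|B-C| \geq |B|+|C|-1
\end{equation}
for non-empty finite subsets $B$ and $C$ of two parallel lines, possibly the same line.

The next section contains the required variant of \eqref{eqn:fhu}. Section~\ref{sec:lines} treats sets lying on few parallel lines and Section~\ref{sec:proof} finds the lines.

\section{A sharpening of a theorem of Freiman, Heppes and Uhrin}

Inequality \eqref{eqn:fhu} is too weak for us when the number of points is comparable to the dimension, as it is for the cross-polytope. The following version is tight for that example. As in the usual proofs of Freiman's lemma and Ruzsa's inequality~\cite{R94}, we argue by deleting extreme points. We write $x_+$ for $\max(x,0)$.

\begin{lem} \label{lem:small}
If $Y \subset \RR^d$ has $|Y| = k$ and $\dim(Y) = j \geq 1$, then
$$|Y-Y| \geq jk + 1 + (k-2j)_+.$$
\end{lem}

\begin{proof}
We use induction on $k$, noting that $k \geq j+1$. For $j = 1$, the claim is \eqref{eqn:line}, so assume that $j \geq 2$.

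\medskip
\noindent
\underline{Case 1: $\dim(Y \setminus \{y\}) = j-1$ for some $y \in Y$}

\noindent
Let $Y' = Y \setminus \{y\}$. The sets $Y'-Y'$, $y-Y'$ and $Y'-y$ lie in three distinct translates of the affine span of $Y'$. Hence,
\begin{align*}
|Y-Y| &\geq (j-1)(k-1) + 1 + (k-2j+1)_+ + 2(k-1)\\
&= jk + 1 + (k-2j+1)_+ + (k-j-1),
\end{align*}
which suffices.

\medskip
Assume from now on that Case 1 does not apply. Take a linear functional $f$ that is injective on $Y$, let $p$ and $q$ be the points of $Y$ where $f$ is smallest and largest and let $Y' = Y \setminus \{p,q\}$. Since $\dim(Y \setminus \{p\}) = j$, the dimension of $Y'$ is $j$ or $j-1$. Let $N$ be the set of $z \in (Y-Y) \setminus (Y'-Y')$ with $f(z) > 0$. By symmetry,
$$|Y-Y| = |Y'-Y'| + 2|N|.$$
Put $\delta = q-p$ and $V = (Y'-p) \cup (q-Y')$. Then $V \subseteq Y-Y$, $V = \delta - V$ and $f$ is positive on $V$. Moreover, $\delta \in N \setminus V$, since $(q,p)$ is the only pair in $Y \times Y$ whose difference maximises $f$.

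\medskip
\noindent
\underline{Case 2: $\dim(Y') = j$}

\noindent
Choose $v_1, \dots, v_j \in V$ in turn, taking $v_i$ to minimise $f$ among the elements of $V$ outside the linear span of $v_1, \dots, v_{i-1}$. This is possible because $V$ contains a translate of $Y'$. We claim that $\delta - v_i$, which is an element of $V$, lies in $N$. Otherwise, $\delta - v_i = y-y'$ for some $y, y' \in Y'$, that is,
$$v_i = (q-y) + (y'-p).$$
Both summands belong to $V$ and have a smaller value of $f$ than $v_i$, so both lie in the span of $v_1, \dots, v_{i-1}$. But then so does $v_i$, a contradiction. Counting $\delta$ as well, we have $|N| \geq j+1$, and so
$$|Y-Y| \geq j(k-2) + 1 + (k-2j-2)_+ + 2(j+1) = jk + 1 + (k-2j-2)_+ + 2,$$
which again suffices.

\medskip
\noindent
\underline{Case 3: $\dim(Y') = j-1$}

\noindent
As Case 1 does not apply, neither $p$ nor $q$ lies in the affine span of $Y'$. Thus, $V$ is disjoint from $Y'-Y'$, so that $|N| \geq |V|+1$. The set $V - \delta/2$ contains a translate of $Y'$, so it has at least $k-2$ elements and contains $j-1$ linearly independent vectors. It is symmetric about the origin, so it also contains their negatives and therefore has at least $2j-2$ elements. Adding these two bounds on $|V|$ gives $2|N| \geq k+2j-2$. Hence,
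\[
|Y-Y| \geq (j-1)(k-2) + 1 + (k-2j)_+ + (k+2j-2) = jk + 1 + (k-2j)_+. \qedhere
\]
\end{proof}

\section{A special case of Theorem~\ref{thm:main}} \label{sec:lines}

We now bound $|A-A|$ in terms of the number $r$ of parallel lines needed to cover $A$. The first bound below gives \eqref{eqn:main} when $r \leq 2m$, while the second gives a larger main term when $r > 2m$. The closest earlier result is due to Mudgal~\cite[Proposition 3.1]{M22}, who proved that $|A-A| \geq (2m+1/m)|A| - 1000d^3r$ if $d \geq 4$ and each line contains at least $2d^2$ points of $A$.

\begin{lem} \label{lem:lines}
Let $d = m+1 \geq 2$ and let $A \subset \RR^d$ be a $d$-dimensional set of size $n$ that meets exactly $r$ of the lines parallel to a given line $l$. Then
$$|A-A| \geq \paren{m+\frac{1}{2m}}(2n-r).$$
If $r > 2m$, then
$$|A-A| \geq \paren{m+\frac{2}{4m-1}}(2n-r).$$
\end{lem}

\begin{proof}
Let $\pi : \RR^d \to \RR^m$ be a linear projection along $l$, so that $X = \pi(A)$ is an $m$-dimensional set of size $r$. Label its points $x_1, \dots, x_r$ so that the fibres $A_i = A \cap \pi^{-1}(x_i)$ satisfy $|A_1| \geq \dots \geq |A_r|$, and let $X_k = \{x_1, \dots, x_k\}$.

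Define a graph on $X$ by going through the pairs $x_ix_k$ with $i < k$ in order of increasing $k$, breaking ties arbitrarily, and making a pair an edge unless an earlier edge has the same difference up to sign. Let $E_k$ be the number of edges inside $X_k$ and $D_k$ the sum of the degrees of $x_1, \dots, x_k$ in the whole graph. The construction ensures that
\begin{itemize}
\item[(a)] $2E_k = |X_k - X_k| - 1$;
\item[(b)] if $x_h$ is outside the affine span of $X_{h-1}$, then it is joined to every point of $X_{h-1}$.
\end{itemize}
Indeed, in (b), the vectors $\pm(x_h - x_i)$ with $i < h$ are distinct and lie outside $X_{h-1} - X_{h-1}$.

The set $A_1 - A_1$ and the sets $A_i - A_k$ and $A_k - A_i$, taken over all edges $x_ix_k$, lie in distinct fibres of $\pi$. Put $u_i = 2|A_i|-1$ and $u_{r+1} = 0$. By \eqref{eqn:line}, the set $A_1 - A_1$ has at least $u_1$ elements and the edge $x_ix_k$ contributes at least $u_i + u_k$ more. Summing by parts,
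\begin{equation} \label{eqn:parts}
|A-A| \geq u_1 + \sum_{i=1}^r u_i \deg(x_i) = \sum_{k=1}^r (u_k - u_{k+1})(1+D_k).
\end{equation}
The coefficients $u_k - u_{k+1}$ are non-negative and $\sum_k (u_k-u_{k+1})k = \sum_i u_i = 2n-r$. It is therefore enough to show that, for every $k$, the quantity $1 + D_k - mk$ is at least $k/(2m)$, and at least $2k/(4m-1)$ if $r > 2m$.

Fix $k$ and let $j = \dim(X_k)$. Since $\dim(X) = m$, property (b) applies to $m-j$ indices $h > k$, so $D_k \geq 2E_k + (m-j)k$. For $k = 1$, this says that $D_1 \geq m$. For $k \geq 2$, property (a) and Lemma~\ref{lem:small} give
\begin{equation} \label{eqn:degree}
D_k \geq mk + (k-2j)_+.
\end{equation}
As $j \leq m$, we conclude in both cases that
\begin{equation} \label{eqn:surplus}
1 + D_k - mk \geq \max(1, k-2m+1) \geq \frac{k}{2m},
\end{equation}
which proves the first bound.

Now suppose that $r > 2m$. The maximum in \eqref{eqn:surplus} is at least $k/(2m-1)$ for $k < 2m$ and at least $2k/(2m+1)$ for $k > 2m$, and both of these are at least $2k/(4m-1)$. For the remaining value $k = 2m$, it suffices to show that $D_k > mk$, since then $1 + D_k - mk \geq 2 > 2k/(4m-1)$. If $j < m$, this follows from \eqref{eqn:degree}. If $j = m$, we count the $E_{k+1} - E_k$ edges from $x_{k+1}$ to $X_k$ and apply (a) and Lemma~\ref{lem:small} to both $X_k$ and $X_{k+1}$, obtaining
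\[
D_k \geq 2E_k + (E_{k+1}-E_k) = E_k + E_{k+1} \geq \frac{mk + m(k+1)}{2} > mk. \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}} \label{sec:proof}

It remains to find a direction in which $r$ is a small fraction of $n$. For this, we adapt an iteration of Sanders~\cite{Sa10}, itself based on an observation of Katz and Koester~\cite{KK10}. The nested sets $B_i$ below are those from the proof of Szemer\'edi's cube lemma~\cite{Sz69}.

\begin{lem} \label{lem:cover}
Let $K \geq 1$ and let $t$ be a positive integer. If $A \subset \RR^d$ has size $n \geq (2K)^{2^t}$ and $|A-A| \leq Kn$, then $A$ can be covered by at most $Kn/t$ parallel lines.
\end{lem}

\begin{proof}
We construct sets $A = B_0 \supseteq B_1 \supseteq \dots \supseteq B_t$ with $|B_i| \geq 2Kn/(2K)^{2^i}$, a quantity which is at least $2$ for $i \leq t$. Given $B_i$, there are at least $|B_i|^2/2$ ordered pairs of distinct points in $B_i$ and they have at most $Kn$ differences. Hence, for some $v_i \neq 0$, the set $B_{i+1} = \{b \in B_i : b + v_i \in B_i\}$ has size at least $|B_i|^2/(2Kn) \geq 2Kn/(2K)^{2^{i+1}}$, as required.

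Let $S_i = B_i - A$, so that $S_{i+1}$ and $S_{i+1} + v_i$ are both subsets of $S_i$. Let $r_i$ be the number of lines parallel to $v_i$ that meet $A$. Since $S_i$ contains a translate of $-A$, it meets at least $r_i$ lines parallel to $v_i$. On each of them, the last point of $S_i$ in the direction $v_i$ is not in $S_{i+1}$. Thus, $r_i \leq |S_i| - |S_{i+1}|$, so $r_0 + \dots + r_{t-1} \leq |S_0| \leq Kn$ and some $r_i$ is at most $Kn/t$.
\end{proof}

The theorem now follows by combining the last two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n = |A| \geq n_0$. We may assume that $|A-A| < (2m+1/m)n$, as otherwise \eqref{eqn:main} certainly holds. By Lemma~\ref{lem:cover} with $K = 3m$ and $t = 24m^4$, there is a direction in which $A$ meets exactly $r \leq n/(8m^3)$ lines. If $r > 2m$, then the second bound in Lemma~\ref{lem:lines} yields
$$|A-A| \geq \paren{2m + \frac{4}{4m-1}}n - 2mr \geq \paren{2m + \frac1m + \frac{1}{4m^2}}n - \frac{n}{4m^2} = \paren{2m+\frac1m}n,$$
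contrary to our assumption. Hence, $r \leq 2m$, and the first bound in Lemma~\ref{lem:lines} gives
$$|A-A| \geq \paren{m+\frac{1}{2m}}(2n-2m) = \paren{2m+\frac1m}n - (2m^2+1).$$
Since $m = d-1$, this is \eqref{eqn:main}.
\end{proof}

\section{Concluding remarks}

The proof shows that a $d$-dimensional set with $|A| \geq n_0$ and $|A-A| < (2m+1/m)|A|$ lies entirely on at most $2m$ parallel lines. Related structural results appear in~\cite[Section 5]{CL25} and~\cite[Section 4]{M22}.

Conlon and Lim also raised the problem of describing the sets that minimise $|A-A|$, which Stanchescu~\cite{S98} had solved for $d = 2$ and $3$. Our argument shows that, for $|A| \geq n_0$, equality holds in \eqref{eqn:main} only for affine images of the sets \eqref{eqn:example}. This settles the problem when $|A|$ is large and divisible by $2m$.

To see this, suppose that equality holds and keep the notation of Section~\ref{sec:lines}. We must have $r = 2m$. Since $1 + D_k - mk > k/(2m)$ for $k < 2m$, \eqref{eqn:parts} forces all of the $A_i$ to have the same size $L \geq 2$, so $|A-A| = (2m^2+1)(2L-1)$. By Lemma~\ref{lem:small} and \eqref{eqn:line}, $A-A$ has at least $2m^2+1$ fibres, each of size at least $2L-1$. Hence, it has exactly $2m^2+1$ fibres, and each $A_i - A_k$ is a whole fibre of size $2L-1$. For sets of size at least $2$, equality holds in \eqref{eqn:line} only for arithmetic progressions with the same common difference, so $A_i = y_i + P$ for a single progression $P$. The difference $y_i - y_k$ is then determined by $x_i - x_k$, so $Y = \{y_1, \dots, y_{2m}\}$ has $|Y-Y| = 2m^2+1$. As $\dim(Y) \geq m$, Lemma~\ref{lem:small} implies that $\dim(Y) = m$ and that the lemma is tight for $Y$. If $m \geq 2$, then Cases 1 and 2 of its proof give strict inequalities, while Case 3 is tight only if $|V| = |Y'|$, that is, if $Y' - p = q - Y'$. Thus, $Y$ is centrally symmetric, as it trivially is when $m = 1$. A centrally symmetric $m$-dimensional set with $2m$ points is the vertex set of a cross-polytope, so $A = Y + P$ has the stated form.

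Finally, we have not proved Conjecture~\ref{conj:stan} for small sets. The size of $A$ enters our proof only through Lemma~\ref{lem:cover}, so a counterexample would have to meet more than $\max(2m, |A|/(8m^3))$ lines in every direction.

\end{document}
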